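\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The discrete second moment of modular $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Under the Generalized Riemann Hypothesis, we prove the conjecture of Milinovich and Ng on the mean square of $L'(\rho,f)$ over zeros of height about $T$, on average over twists of $f$ by characters of conductor about $T^\delta$, for any fixed $0<\delta\leq1$. For a single form we determine this mean square to within $25\%$ of its conjectured value.
\end{abstract}
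\maketitle

\section{Introduction}

Fix a holomorphic newform $f$ of even weight $\kappa$, level $N$ and trivial character, with normalized Hecke eigenvalues $\lambda(n)$. For a primitive character $\chi$ modulo $q$ with $(q,N)=1$, let
\[
L(s,f\otimes\chi)=\sum_{n=1}^\infty\frac{\lambda(n)\chi(n)}{n^s},\qquad
C_q=\operatorname*{Res}_{s=1}\sum_{(n,q)=1}\frac{\lambda(n)^2}{n^s}.
\]
Under the Riemann Hypothesis (RH) for this function, its nontrivial zeros are $\rho=\frac12+i\gamma$ with $\gamma$ real. We count them with multiplicity. Milinovich and Ng \cite{MN} conjectured that
\begin{equation}\label{conj}
\sum_{T<\gamma\leq2T}|L'(\rho,f)|^2\sim\frac{2}{3\pi}C_1T(\log T)^4.
\end{equation}
For the newform $f\otimes\chi$ their main term is $\frac{2}{3\pi}C_qT(\log qT)^4$ to leading order.

We show that this holds on average over a family of twists whose size is an arbitrarily small power of the height. By the Generalized Riemann Hypothesis (GRH) we mean RH for all Dirichlet twists of $L(s,f)$, and for the Rankin--Selberg functions $L(s,f\times g)$, where $g$ is a holomorphic or Maass newform with trivial character. For a function $F$ of the pair $(\chi,\rho)$ put
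\[
\mathcal M(F)=\sum_{\substack{Q<q\leq2Q\\(q,N)=1}}\frac1{\varphi(q)}\sumstar_{\chi\bmod q}\ \sum_{T<\gamma\leq2T}|F|^2,
\qquad
\mathcal C(Q)=\sum_{\substack{Q<q\leq2Q\\(q,N)=1}}\frac{\varphi^*(q)}{\varphi(q)}C_q,
\]
where the star restricts the sum to the $\varphi^*(q)$ primitive characters.

\begin{theorem}\label{t1}
Assume GRH and fix $0<\delta\leq1$. As $T\to\infty$, uniformly for $T^\delta\leq Q\leq T$,
\[
\mathcal M\big(L'(\rho,f\otimes\chi)\big)\sim\frac{2}{3\pi}\,\mathcal C(Q)\,T(\log QT)^4.
\]
More generally, for a fixed integer $j\geq1$ and a fixed real $\alpha\neq0$,
\begin{align*}
\mathcal M\big(L^{(j)}(\rho,f\otimes\chi)\big)&\sim\frac{2^{2j+1}j^2}{\pi(2j+1)(j+1)^2}\,\mathcal C(Q)\,T(\log QT)^{2j+2},\\
\mathcal M\Big(L\Big(\rho+\frac{i\alpha}{\log QT},f\otimes\chi\Big)\Big)&\sim\frac2\pi\Big(1-\frac{\sin^2\alpha}{\alpha^2}\Big)\mathcal C(Q)\,T(\log QT)^2.
\end{align*}
\end{theorem}

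We do not prove \eqref{conj} for a single form. In that case we obtain the following.

\begin{theorem}\label{t2}
Assume RH for $L(s,f)$. Then
\[
\frac34+o(1)\leq\Big(\frac{2}{3\pi}C_1T(\log T)^4\Big)^{-1}\sum_{T<\gamma\leq2T}|L'(\rho,f)|^2\leq\frac54+o(1).
\]
\end{theorem}

For the Riemann zeta-function, the three formulas corresponding to Theorem \ref{t1} were proved on RH by Gonek \cite{G}, and their lower order terms are now known \cite{DHP1}. The problem in degree two is comparable to the fourth moment of $\zeta'(\rho)$, whose order of magnitude was found by Ng \cite{Ng}. Milinovich and Ng \cite{MN} proved Theorem \ref{t2} with
\[
\frac{17-\sqrt{145}}8=0.619\ldots\qquad\text{and}\qquad\frac{17+\sqrt{145}}8=3.630\ldots
\]
in place of $\frac34$ and $\frac54$. We know of no later improvement, and of no previous asymptotic formula for a family of twists as above. The recently announced proof of RH for Dirichlet $L$-functions (see \cite{Ba}) does not cover our hypotheses.

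As in \cite{Ng,MN}, we start from an approximate functional equation. Let $1\leq Q\leq T$, $X=QT$ and $\LL=\log X$. Fix non-negative $w,W\in C_c^\infty(0,\infty)$ and define
\[
\langle F,G\rangle=\frac1{X\LL^2}\sum_{(q,N)=1}\frac{W(q/Q)}{\varphi(q)}\sumstar_{\chi\bmod q}\ \sum_\gamma w\Big(\frac\gamma T\Big)F\overline G,\qquad\|F\|^2=\langle F,F\rangle.
\]
A single form is covered by taking $Q=1$ and $W$ supported in $(\frac12,\frac32)$, with $W(1)=1$. The functional equation \cite[\S14.8]{IK} reads $L(s,f\otimes\chi)=\Delta(s)L(1-s,f\otimes\overline\chi)$, where
\begin{equation}\label{fe}
\Delta(s)=\theta_\chi\,\mathfrak q^{1-2s}\frac{\Gamma(\frac{\kappa+1}2-s)}{\Gamma(s+\frac{\kappa-1}2)},\qquad
\mathfrak q=\frac{q\sqrt N}{2\pi},\qquad
\theta_\chi=\theta_f\,\chi(N)\frac{\tau(\chi)^2}q.
\end{equation}
Here $\theta_f=\pm1$ and $\tau(\chi)$ is the Gauss sum. For $u,v\in C[0,1]$ set
\[
D_u=\sum_{n\leq X}\frac{\lambda(n)\chi(n)}{n^\rho}u\Big(\frac{\log n}\LL\Big),\qquad
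\mathcal B(u,v)=\big\langle D_u,\Delta(\rho)\overline{D_v}\big\rangle.
\]
The form $\mathcal B$ is bilinear and symmetric. Finally, for $h\in C[0,2]$ put
\begin{equation}\label{Eh}
E_h=D_u+\Delta(\rho)\overline{D_v},\qquad\text{where}\quad u(x)=h(x),\quad v(x)=\overline{h(2-x)}.
\end{equation}

The theorems rest on three lemmas, proved in Sections 3, 4 and 5. The first two need RH only for the twists that occur in $\langle\cdot,\cdot\rangle$.

\begin{lemma}\label{k1}
Let $h(x)=e^{-\alpha x}$. Uniformly for complex $\alpha\ll1$,
\[
\big\|L(\rho+\alpha/\LL,f\otimes\chi)-E_h\big\|\ll\LL^{-1/2}.
\]
\end{lemma}

\begin{lemma}\label{k2}
For fixed $u,v\in C[0,1]$,
\[
\langle D_u,D_v\rangle=\mathfrak m\bigg(2\int_0^1u\overline v-\int_0^1u\int_0^1\overline v\bigg)+o(1),
\]
where
\[
\mathfrak m=\frac1{2\pi Q}\int_0^\infty w(t)\,dt\sum_{(q,N)=1}W\Big(\frac qQ\Big)\frac{\varphi^*(q)}{\varphi(q)}C_q\ll1.
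\]
\end{lemma}

\begin{lemma}\label{k3}
Assume GRH. Let $u,v$ be fixed smooth functions supported in $[\eta,1-\eta]$, where $\eta>0$, with $\int u=\int v=0$. Then
\[
\mathcal B(u,v)\ll X^\varepsilon\big(Q^{-1/2}+X^{-\eta}\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Since $L(\rho,f\otimes\chi)=0$, the case $\alpha=0$ of Lemma \ref{k1} gives $\|D_1+\Delta(\rho)\overline{D_1}\|=o(1)$. So, by Lemma \ref{k2},
\[
\mathcal B(u,1)=-\langle D_u,D_1\rangle+o(1)=-\mathfrak m\int_0^1u+o(1).
\]
Writing $u_0=u-\int_0^1u$ and $v_0=v-\int_0^1v$, we deduce that
\[
\mathcal B(u,v)=\mathcal B(u_0,v_0)-\mathfrak m\int_0^1u\int_0^1v+o(1).
\]
As $|\Delta(\rho)|=1$, another use of Lemma \ref{k2} shows, in the notation of \eqref{Eh}, that
\begin{equation}\label{main}
\|E_h\|^2=\mathfrak m\bigg(2\int_0^2|h|^2-\Big|\int_0^2h\Big|^2\bigg)+2\Re\mathcal B(u_0,v_0)+o(1).
\end{equation}
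Cauchy's formula in $\alpha$, applied to Lemma \ref{k1}, gives
\[
\big\|(-\LL)^{-j}L^{(j)}(\rho,f\otimes\chi)-E_{x^j}\big\|=o(1).
\]
For $h=x^j$ and $h=e^{-i\alpha x}$, the bracket in \eqref{main} equals
\[
\frac{2^{2j+2}j^2}{(2j+1)(j+1)^2}\qquad\text{and}\qquad4\Big(1-\frac{\sin^2\alpha}{\alpha^2}\Big)
\]
respectively.

For $h=x$ the bracket is $\frac43$, and $u_0=-v_0=x-\frac12$. Hence
\[
2|\mathcal B(u_0,v_0)|\leq2\|D_{u_0}\|^2=\tfrac13\mathfrak m+o(1).
\]
Theorem \ref{t2} follows on keeping only $q=1$ and letting $w$ approximate the indicator function of $(1,2]$ from above and from below.

Now assume GRH and let $Q\geq T^\delta$. The functions $u_0,v_0$ are limits in $L^2(0,1)$ of functions in $C_c^\infty(0,1)$ with integral zero. By Lemma \ref{k2} and the Cauchy--Schwarz inequality, the error that such an approximation causes in $\mathcal B$ is as small as we please. Thus Lemma \ref{k3} gives $\mathcal B(u_0,v_0)=o(1)$.

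It remains to remove the weights. We have $C_q\leq C_1$. Also $\varphi^*(q)C_q/\varphi(q)\gg(\varphi(q)/q)^B$ for odd $q$ and some constant $B$, so that $\mathcal C(Q)\asymp Q$. We may therefore let both $w$ and $W$ approximate the indicator function of $(1,2]$, and Theorem \ref{t1} follows.
\end{proof}

\begin{remark}
In degree one, contour integration turns discrete moments into sums of the shape $\sum a(m)e(-m/n)$, which can be treated by averaging over $n$ \cite{CGG,BHB}. In degree two it leads to
\[
\sum_{n\asymp X^2}b(n)\chi(n)\,e\Big(-\frac{2\sqrt n}{q\sqrt N}\Big),
\]
where $b$ is a convolution with one prime variable. For $q=1$ these are sums of the kind studied by Iwaniec, Luo and Sarnak \cite{ILS}, and GRH just fails to give the saving we need. This is why Lemma \ref{k3} gives only $X^\varepsilon$ when $Q=1$.
\end{remark}

\begin{remark}
We gain a power of $Q$ by summing the root numbers over $q$ with Kuznetsov's formula, and applying GRH to each form on the spectral side. Kuznetsov's formula is followed by GRH in this way in the work of Baluyot, Chandee and Li \cite{BCL} on low-lying zeros. Cancellation from root numbers averaged over the modulus is used by Pratt \cite{P}. Discarding the ends of the Dirichlet polynomials by an upper bound of the correct order is in the spirit of Soundararajan and Young \cite{SY}. In our problem $f$ itself occurs in the spectrum and produces a main term. The relation $L(\rho,f\otimes\chi)=0$ lets us reduce to weights of mean zero, for which that term vanishes.
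\end{remark}

\noindent\textbf{Notation.} We write $u[n]=u(\log n/\LL)$ and $-\frac{L'}L(s,f)=\sum\Lambda_f(l)l^{-s}$. By Deligne's theorem, $|\lambda(n)|\leq d_2(n)$ and $|\Lambda_f(l)|\leq2\Lambda(l)$. The Kloosterman sum is $S(m,n;c)$. The letters $\varepsilon$ and $A$ stand for arbitrarily small and arbitrarily large positive constants, not always the same. Implied constants may depend on these and on $f,w,W,u,v$. All estimates are uniform in $1\leq Q\leq T$.

\section{Various lemmas}

We replace $w(t/T)$ by the entire function
\[
\omega(t)=\frac1{\sqrt\pi}\int_0^\infty w(y/T)e^{-(t-y)^2}dy.
\]
For real $t$ we have $\omega^{(j)}(t)\ll_jT^{-j}$. Outside a range $t\asymp T$, $t>0$, all derivatives are $O_j(e^{-T-|t|})$. Moreover
\begin{equation}\label{om1}
\omega(t)-w(t/T)\ll T^{-2}(1+|t|/T)^{-3}
\end{equation}
and
\begin{equation}\label{om2}
\int_{\mathbb R}\omega(t)e^{-i\xi t}dt\ll T(1+T|\xi|)^{-A}e^{-\xi^2/4}.
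\end{equation}

\begin{lemma}\label{ef}
Assume RH for $L(s,f\otimes\chi)$. Let $F$ be holomorphic and of polynomial growth in $-\frac14\leq\Re s\leq\frac54$. Then
\begin{align*}
2\pi\sum_\gamma\omega(\gamma)F(\rho)&=\int_{\mathbb R}\omega(t)F(\tfrac12+it)\ell_q(t)\,dt\\
&\quad-\sum_{l=1}^\infty\frac{\Lambda_f(l)}{\sqrt l}\int_{\mathbb R}\omega(t)F(\tfrac12+it)\big(\chi(l)l^{-it}+\overline\chi(l)l^{it}\big)dt,
\end{align*}
where $\ell_q(t)=2\log\mathfrak q+2\Re\frac{\Gamma'}\Gamma(\frac\kappa2+it)$.
\end{lemma}
\begin{proof}
Integrate $\frac{L'}L(s,f\otimes\chi)F(s)\omega(-i(s-\frac12))$ around the strip. On the left side use
\[
\frac{L'}L(s,f\otimes\chi)=\frac{\Delta'}\Delta(s)-\frac{L'}L(1-s,f\otimes\overline\chi).
\]
Expand both Dirichlet series and move each integral to the critical line, where $-\Delta'/\Delta=\ell_q$.
\end{proof}

\begin{lemma}\label{ls}
Assume RH for the twists occurring in $\langle\cdot,\cdot\rangle$. For $Y\leq T^{10}$ and any complex $\xi_n$,
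\[
\Big\|\sum_{n\leq Y}\xi_n\chi(n)n^{-i\gamma}\Big\|^2\ll\frac1\LL\Big(1+\frac YX\Big)\sum_{n\leq Y}|\xi_n|^2.
\]
\end{lemma}
\begin{proof}
Let $P(t)=\sum_{n\leq Y}\xi_n\chi(n)n^{-it}$. Forming $\omega$ from a larger test function, we may suppose that $w(t/T)\leq\omega(t)$. Apply Lemma \ref{ef} with $F(\frac12+it)=|P(t)|^2$. By \eqref{om2}, the sum over $l$ equals
\[
2\Re\int_{\mathbb R}\omega(t)\overline{P(t)}\sum_{k\leq2Y}\xi'_k\chi(k)k^{-it}dt+O\Big(\sum|\xi_n|^2\Big),\qquad
\xi'_k=\sum_{lm=k}\frac{\Lambda_f(l)\xi_m}{\sqrt l}.
\]
By Cauchy's inequality $|\xi'_k|^2\leq4\log k\sum_{lm=k}\Lambda(l)|\xi_m|^2/l$, so $\sum_{k\leq2Y}|\xi'_k|^2\ll\LL^2\sum|\xi_n|^2$. The mean value theorem \cite[Chapter 6]{M} states that
\[
\sum_{\chi\bmod q}\int_{T_0}^{T_0+T}|P(t)|^2dt\ll(qT+Y)\sum|\xi_n|^2.
\]
Using it for both polynomials, we get
\[
\sumstar_{\chi\bmod q}\sum_\gamma\omega(\gamma)|P(\gamma)|^2\ll\LL(qT+Y)\sum|\xi_n|^2.
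\]
Now sum over $q\asymp Q$ with weight $1/\varphi(q)$.
\end{proof}

From Rankin--Selberg theory we take the classical estimates
\begin{equation}\label{rs}
\sum_{n\leq x}\lambda(n)^2=C_1x+O(x^{3/5}),\qquad\sum_{p\leq x}\lambda(p)^2\log p\sim x.
\end{equation}

\begin{lemma}\label{cop}
For $x\geq1$ and $q\ll T$ with $(q,N)=1$,
\[
\sum_{\substack{n\leq x\\(n,q)=1}}\frac{\lambda(n)^2}n=C_q\log x+O\big((\log\LL)^9\big).
\]
\end{lemma}
\begin{proof}
For $p\nmid N$ write $\lambda(p)=\alpha_p+\overline{\alpha_p}$ with $|\alpha_p|=1$. The reciprocal of $\sum_j\lambda(p^j)^2y^j$ is
\[
(1-\alpha_p^2y)(1-y)(1-\overline{\alpha_p}^2y)(1+y)^{-1},
\]
whose coefficients are at most $8$ in absolute value. Hence $\lambda^21_{(\cdot,q)=1}=\lambda^2*\beta$, where $C_q=C_1\sum\beta(m)/m$ and
\[
\sum_m\frac{|\beta(m)|(1+\log m)}m\ll\prod_{p|q}\Big(1+\frac8{p-1}\Big)\Big(1+\sum_{p|q}\frac{\log p}p\Big)\ll(\log\LL)^9.
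\]
This reduces the lemma to the case $q=1$, which follows from \eqref{rs}.
\end{proof}

The next identity expresses the average of the root numbers through Kloosterman sums.

\begin{lemma}\label{gauss}
For all integers $a$ and $q\geq1$,
\[
\frac1{\varphi(q)}\sumstar_{\chi\bmod q}\tau(\chi)^2\overline\chi(a)=\sum_{\substack{cd=q\\(c,d)=1}}\frac{\mu(d)^2}{\varphi(d)}S(0,a;d)\,S(\overline d^{\,2},a;c).
\]
\end{lemma}
\begin{proof}
Each side, called $K_q(a)$ say, satisfies $K_{q_1q_2}(a)=K_{q_1}(a\overline{q_2}^2)K_{q_2}(a\overline{q_1}^2)$ for coprime $q_1,q_2$. So let $q=p^j$. If $p\nmid a$, the average of $\tau(\chi)^2\overline\chi(a)$ over all characters is $S(1,a;q)$.

For $j\geq2$ the imprimitive characters have $\tau(\chi)=0$, and $S(1,a;q)=0$ when $p|a$. Thus both sides equal $S(1,a;q)$. For $j=1$ the principal character has $\tau(\chi)=-1$. Both sides are then $S(1,a;p)-\frac1{p-1}$ if $p\nmid a$, and $0$ if $p|a$.
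\end{proof}

\begin{lemma}\label{sp}
For $x>0$ let
\[
I(x)=\int_{\mathbb R}\omega(t)\frac{\Gamma(\frac\kappa2+it)}{\Gamma(\frac\kappa2-it)}\Big(\frac x2\Big)^{-2it}dt.
\]
There is a smooth function $\Phi$, supported on $x\asymp T$ and with $\Phi^{(j)}\ll_jT^{-j}$, such that
\[
I(x)=x^{1/2}e^{-ix}\Phi(x)+O\big(T^{-A}\min\{x,1/x\}^{4/3}\big).
\]
\end{lemma}
\begin{proof}
By Stirling's formula there is a function $H$, supported on $t\asymp T$ and with $H^{(j)}\ll_jT^{-j}$, such that
\[
I(x)+O(T^{-A})=\int_0^\infty H(t)e^{2it\log(2t/ex)}dt=\frac x2\int_0^\infty H\Big(\frac{xy}2\Big)e^{ix(y\log y-y)}dy.
\]
For $x\asymp T$ we take sufficiently many terms of the stationary phase expansion at $y=1$ \cite[Theorem 7.7.5]{H}. This gives the assertion, with $\Phi$ a finite linear combination of functions $x^{k-j}H^{(k)}(x/2)$, $j,k\geq0$.

For the remaining $x$, integration by parts gives $I(x)\ll T^{-A}$. Moving the line to $\Im t=\pm\frac34$ gives $I(x)\ll T^3\min\{x,1/x\}^{3/2}$. A weighted geometric mean of these two bounds completes the proof.
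\end{proof}

We now recall the spectral theory of $\Gamma_0(M)$. Let $\int\cdots dg$ denote the sum over orthonormal bases of holomorphic cusp forms of even weights $k$ and of Maass cusp forms, together with the integral over Eisenstein series. In the last two cases the eigenvalue is $\frac14+r^2$, where $r$ is real, or purely imaginary with $|r|\leq\frac14$. According as $g$ is holomorphic or not, put
\[
\nu_g=k-1,\quad B_g=i^kJ_{k-1},\qquad\text{or}\qquad\nu_g=2ir,\quad B_g=\frac{i(J_{2ir}-J_{-2ir})}{\sinh\pi r}.
\]
Let $a_g(n)$ and $a_g^*(n)$ be the Fourier coefficients of $g$ and of its image under the Fricke involution. We absorb into them the customary gamma factors, powers of $n$ and absolute constants. The following is \cite[Theorems 1 and 2]{DI} for the cusps $0$ and $\infty$.

\begin{lemma}\label{kuz}
For $\phi\in C_c^\infty(0,\infty)$ and $n\geq1$,
\[
\sum_{(c,M)=1}\frac{S(\overline M,n;c)}{c\sqrt M}\phi\Big(\frac{4\pi\sqrt n}{c\sqrt M}\Big)=\int\overline{a_g^*(1)}\,a_g(n)\bigg(\int_0^\infty B_g(x)\phi(x)\frac{dx}x\bigg)dg.
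\]
For $K,Y\geq1$ and any complex $\xi_n$,
\begin{equation}\label{sls}
\int_{|\nu_g|\leq K}\Big|\sum_{Y/2<n\leq Y}\xi_na_g(n)\Big|^2dg\ll\Big(K^2+\frac{Y^{1+\varepsilon}}M\Big)\sum|\xi_n|^2,
\end{equation}
and the same holds with $a_g^*$ in place of $a_g$.
\end{lemma}

Neither statement is affected by a unitary change of basis. We may therefore suppose that every $g$ is an eigenfunction of the Hecke operators of index coprime to $M$ (for Eisenstein series see \cite{Y}). These operators commute with the Fricke involution, so
\begin{equation}\label{hecke}
a_g(n_0n_1)=a_g(n_0)\lambda_g(n_1),\qquad a_g^*(n_1)=a_g^*(1)\lambda_g(n_1)
\end{equation}
whenever $n_0|M^\infty$ and $(n_1,M)=1$. For a cusp form, the $\lambda_g(n)$ are the eigenvalues of a newform of level dividing $M$. For an Eisenstein series, $\lambda_g(n)=\sum_{ab=n}\psi(a)\overline\psi(b)(a/b)^{ir}$ with $\psi$ a character modulo $M$. In all cases $\lambda_g(p)=\beta_p+\beta_p^{-1}$ with $1\leq|\beta_p|\leq p^{1/4}$, and
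\begin{equation}\label{iw}
\sum_{\substack{n\leq x\\(n,M)=1}}|\lambda_g(n)|^2\ll x\big(xM(1+|\nu_g|)\big)^\varepsilon.
\end{equation}
For Maass cusp forms the last bound is due to Iwaniec; see \cite[\S19]{DFI}. We write $g\sim f$ if $g$ is a cusp form whose underlying newform is $f$.

\begin{lemma}\label{old}
If $N|M$, then $\sum_{g\sim f}|a_g^*(1)|^2\ll M^{-1+\varepsilon}$.
\end{lemma}
\begin{proof}
In \eqref{sls} take $K=\kappa$, let $Y$ be a large constant times $M$, and let $\xi_n$ be $\lambda(n)$ for prime $n$ and $0$ otherwise. By \eqref{hecke},
\[
\sum_{g\sim f}|a_g^*(1)|^2\sum_{Y/2<p\leq Y}\lambda(p)^2\ll M^\varepsilon.
\]
Now use \eqref{rs}.
\end{proof}

\begin{lemma}\label{bes}
Let $H$ be supported on $x\asymp T$, with $H^{(j)}\ll_jT^{1-j}$ for all $j\geq0$. Then
\[
\int_0^\infty B_g(x)\,x^{-1/2}e^{-ix}H(x)\frac{dx}x\ll\Big(1+\frac{|\nu_g|^2}T\Big)^{-A}.
\]
\end{lemma}
\begin{proof}
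For $x\geq1$ we have
\begin{equation}\label{Bbound}
B_g(x)\ll x^{-1/2}\big(1+|\nu_g|^2/x\big).
\end{equation}
In the holomorphic case this follows from $|J_\nu(x)|\leq1$ and from $|J_\nu(x)|\leq(x^2-\nu^2)^{-1/4}$ for $x>\nu$ \cite[\S13.74]{W}. Otherwise we have \cite[\S6.21]{W}
\[
B_g(x)=\frac4\pi\int_0^\infty\cos(x\cosh y)\cos(2ry)\,dy.
\]
For real $r$ the second derivative test bounds this by $O(x^{-1/2})$. For imaginary $r$ we use that test on $[0,1]$ and integrate by parts on $[1,\infty)$.

By \eqref{Bbound}, the integral in the lemma is $\ll1+|\nu_g|^2/T$. The operator $\mathcal D=(x\frac d{dx})^2+x^2$ is symmetric with respect to $dx/x$, and $\mathcal DB_g=\nu_g^2B_g$. Also
\[
\mathcal D\big(x^{-1/2}e^{-ix}H\big)=x^{-1/2}e^{-ix}\big(x^2H''-2ix^2H'+\tfrac14H\big).
\]
The last bracket is $T$ times a function satisfying the hypotheses on $H$. Each application of $\mathcal D$ therefore gains a factor $T/|\nu_g|^2$.
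\end{proof}

\section{Proof of Lemma 1.1}

Put $s=\rho+\alpha/\LL$. By the approximate functional equation \cite[Theorem 5.3]{IK},
\begin{equation}\label{afe}
L(s,f\otimes\chi)=\mathcal A(s)+\Delta(s)\overline{\mathcal A(1-\overline s)},
\end{equation}
where
\[
\mathcal A(s)=\sum_{n=1}^\infty\frac{\lambda(n)\chi(n)}{n^s}\cdot\frac1{2\pi i}\int_{(2)}K(z)\Big(\frac Xn\Big)^z\frac{dz}z,\qquad
K(z)=\Big(\frac{\mathfrak q}X\Big)^z\frac{\Gamma(s+z+\frac{\kappa-1}2)}{\Gamma(s+\frac{\kappa-1}2)}e^{z^2}.
\]
For $q\asymp Q$ and $\gamma\asymp T$, Stirling's formula gives $K(z)\ll e^{-|z|^2/2}$ in the strip $-\frac14\leq\Re z\leq2$. In the terms with $n\leq X$ we move the line to $\Re z=-\frac14$. The residues at $z=0$ add up to $D_u$, with $u(x)=e^{-\alpha x}$. By Minkowski's inequality,
\[
\|\mathcal A(s)-D_u\|\ll\sup_{\Re z=-1/4}\bigg\|\sum_{n\leq X}\frac{\lambda(n)\chi(n)}{n^s}\Big(\frac Xn\Big)^z\bigg\|+\sup_{\Re z=2}\bigg\|\sum_{n>X}\frac{\lambda(n)\chi(n)}{n^s}\Big(\frac Xn\Big)^z\bigg\|.
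\]
Lemma \ref{ls} and \eqref{rs} show that the first norm is $O(\LL^{-1/2})$. In the second, the terms $n>T^{10}$ are trivially negligible. Among the others, the range $2^jX<n\leq2^{j+1}X$ contributes $O(2^{-3j/2}\LL^{-1/2})$, again by Lemma \ref{ls}. Hence $\|\mathcal A(s)-D_u\|\ll\LL^{-1/2}$.

The same argument applies at $1-\overline s=\rho-\overline\alpha/\LL$, with the weight $e^{\overline\alpha x}$. Finally,
\[
\Delta(s)=\Delta(\rho)e^{-2\alpha}\big(1+O(\LL^{-1})\big),
\]
and $\|D_v\|\ll1$ for bounded $v$ by Lemma \ref{ls}. Inserting these facts into \eqref{afe} proves the lemma.

\section{Proof of Lemma 1.2}

By Lemma \ref{ls} and \eqref{rs}, $\|D_u\|^2\ll\int_0^1|u|^2+o(1)$, with an implied constant independent of $u$. We may therefore suppose that $u$ and $v$ are smooth and supported in $[\eta,1-\eta]$ for some $\eta>0$. Then
\[
|D_uD_v|\ll X^{1-\eta+\varepsilon}\leq T^2X^{-\eta+\varepsilon}.
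\]
So by \eqref{om1}, replacing $w(\gamma/T)$ by $\omega(\gamma)$ changes $\langle D_u,D_v\rangle$ by $O(X^{-\eta+\varepsilon})$.

We apply Lemma \ref{ef} to
\[
F(s)=\sum_m\frac{\lambda(m)\chi(m)u[m]}{m^s}\sum_n\frac{\lambda(n)\overline\chi(n)\overline{v[n]}}{n^{1-s}}.
\]
This gives three sums of terms containing $\chi(k)\overline\chi(k')(k/k')^{-it}$, where $(k,k')$ is $(m,n)$, $(lm,n)$ or $(m,ln)$.

The terms with $|\log(k/k')|>T^{-1+\varepsilon}$ are negligible, by integration by parts in the first sum and by \eqref{om2} in the other two. For the remaining terms with $k\neq k'$ we use
\[
\bigg|\sumstar_{\chi\bmod q}\chi(k)\overline\chi(k')\bigg|\leq\sum_{e|(q,k-k')}\varphi(e)=(q,k-k').
\]
Their contribution to $\langle D_u,D_v\rangle$ is
\[
\ll\frac{TX^\varepsilon}X\sum_{q\asymp Q}\frac1{\varphi(q)}\sum_{k\leq X^{1-\eta}}\frac1k\sum_{1\leq j\ll kT^{-1+\varepsilon}}(q,j)\ll X^{-\eta+\varepsilon}.
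\]

Since $\ell_q(t)=2\LL+O(1)$ for $t\asymp T$, the terms with $k=k'$ contribute, for each character,
\[
\frac T{2\pi}\int_0^\infty w(t)\,dt\ \Big\{\big(2\LL+O(1)\big)\mathcal S_0-\mathcal S_1(u,\overline v)-\mathcal S_1(\overline v,u)\Big\},
\]
where
\[
\mathcal S_0=\sum_{(n,q)=1}\frac{\lambda(n)^2u[n]\overline{v[n]}}n,\qquad
\mathcal S_1(u,v)=\sum_{(lm,q)=1}\frac{\Lambda_f(l)\lambda(m)\lambda(lm)u[m]v[lm]}{lm}.
\]
Lemma \ref{cop} and partial summation give $\mathcal S_0=C_q\LL\int_0^1u\overline v+o(\LL)$.

In $\mathcal S_1$, the terms in which $l$ is a power of $p$ and $p^2|lm$ contribute $O(\LL)$. In the others $l=p\nmid m$, and
\[
\Lambda_f(l)\lambda(m)\lambda(lm)=\lambda(p)^2\lambda(m)^2\log p.
\]
The conditions $p\nmid m$ and $p\nmid q$ can then be dropped at a cost of $O(\LL\log\LL)$. By \eqref{rs} and Lemma \ref{cop},
\[
\mathcal S_1(u,v)=C_q\LL^2\iint_{0<x<y<1}u(x)v(y)\,dx\,dy+o(\LL^2).
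\]
Thus $\mathcal S_1(u,\overline v)+\mathcal S_1(\overline v,u)=C_q\LL^2\int_0^1u\int_0^1\overline v+o(\LL^2)$. Summing over $\chi$ and $q$ proves the lemma.

\section{Proof of Lemma 1.3}

Put
\[
b(n)=\sum_{lm_1m_2=n}\Lambda_f(l)\lambda(m_1)\lambda(m_2)u[m_1]v[m_2].
\]

\subsection{Transform the sum over zeros}

As in Section 4, we may replace $w(\gamma/T)$ by $\omega(\gamma)$ in $\mathcal B(u,v)$, with an error $O(X^{-\eta+\varepsilon})$. We apply Lemma \ref{ef} to
\[
F(s)=\Delta(s)^{-1}\sum_{m_1,m_2}\frac{\lambda(m_1)\lambda(m_2)\chi(m_1m_2)u[m_1]v[m_2]}{(m_1m_2)^s},
\]
which is holomorphic for $\Re s>-\frac12$. The corresponding calculation in degree one can be found in \cite{G,DHP2}.

Since $2\sqrt{m_1m_2}/\mathfrak q\ll TX^{-\eta}$, the integrals containing $\ell_q(t)$ have no stationary point with $t\asymp T$, and they contribute $O(T^{-A})$. The terms containing $l^{it}$ involve $I(2\sqrt{m_1m_2/l}/\mathfrak q)$. By Lemma \ref{sp}, their sum converges absolutely and is also $O(T^{-A})$. Applying the same lemma to the terms containing $l^{-it}$, we get
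\[
\sum_\gamma\omega(\gamma)F(\rho)=-\frac{\overline{\theta_\chi}}{2\pi}\sum_n\frac{b(n)\chi(n)}{\sqrt n}\,x^{1/2}e^{-ix}\Phi(x)+O(T^{-A}),\qquad x=\frac{4\pi\sqrt n}{q\sqrt N}.
\]
Only $n\asymp X^2$ occur here.

By \eqref{fe} and Lemma \ref{gauss} with $a=n\overline N$,
\[
\frac1{\varphi(q)}\sumstar_{\chi\bmod q}\overline{\theta_\chi}\chi(n)=\frac{\theta_f}q\sum_{\substack{cd=q\\(c,d)=1}}\frac{\mu(d)^2}{\varphi(d)}S(0,n;d)\,S(\overline{Nd^2},n;c).
\]
Given $d$ coprime to $N$, set $M=Nd^2$. Then $q\sqrt N=c\sqrt M$, and the condition on $c$ is $(c,M)=1$. The sum over $c$ is therefore $\sqrt N$ times the left side of Kuznetsov's formula in Lemma \ref{kuz}, with
\[
\phi(x)=x^{1/2}e^{-ix}\Phi(x)\,W\Big(\frac{4\pi\sqrt n}{xQ\sqrt N}\Big).
\]
It follows that
\begin{equation}\label{BN}
\mathcal B(u,v)\ll X^{-\eta+\varepsilon}+\frac1X\sum_{\substack{d\ll Q\\(d,N)=1}}\frac{\mu(d)^2}{\varphi(d)}|\mathcal N_d|,
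\end{equation}
where
\begin{equation}\label{Nd}
\mathcal N_d=\int\overline{a_g^*(1)}\sum_n\frac{b(n)S(0,n;d)a_g(n)}{\sqrt n}U_g\Big(\frac n{X^2}\Big)dg.
\end{equation}
Here the integral is over the spectrum of $\Gamma_0(M)$, and
\[
U_g(y)=\int_0^\infty B_g(x)x^{1/2}e^{-ix}\Phi(x)\,W\Big(\frac{4\pi T\sqrt y}{x\sqrt N}\Big)\frac{dx}x.
\]
The function $U_g$ is supported on $y\asymp1$. Differentiating under the integral sign and using Lemma \ref{bes}, we find that
\begin{equation}\label{Ug}
U_g^{(j)}(y)\ll_j\big(1+|\nu_g|^2/T\big)^{-A}.
\end{equation}

\subsection{Estimate the contribution of one form}

\begin{lemma}\label{one}
Assume GRH. Let $N|M$ and $n_0|M^\infty$, with $M,n_0\ll X^2$. Let $U$ be supported on $y\asymp1$, with $U^{(j)}\ll_j1$. Then, for every $g$ in the spectrum of $\Gamma_0(M)$,
\[
\Sigma:=\sum_{(n_1,M)=1}\frac{b(n_0n_1)\lambda_g(n_1)}{\sqrt{n_0n_1}}U\Big(\frac{n_0n_1}{X^2}\Big)\ll\frac{\big(X(1+|\nu_g|)\big)^\varepsilon}{\sqrt{n_0}}\big(1+1_{g\sim f}X^{1-\eta}\big).
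\]
\end{lemma}
\begin{proof}
Write $Z=X(1+|\nu_g|)$, and let $R(s)$ be $L(s,f\times g)$ with the Euler factors at $p|M$ removed. For an Eisenstein series this means the corresponding part of $L(s-ir,f\otimes\psi)L(s+ir,f\otimes\overline\psi)$. In $\Re s>\frac12$ the function $R$ has no zeros. It is holomorphic there, except for a simple pole at $s=1$ when $g\sim f$.

The conductor of $R$ is bounded by a power of $Z$, and $\log R(s)\ll1$ for $\Re s\geq2$. Littlewood's argument with the Borel--Carath\'eodory and three circles theorems therefore gives
\begin{equation}\label{lind}
R(s)\ll(Z|s|)^\varepsilon,\qquad\frac{R'}R(s)\ll(Z|s|)^\varepsilon\qquad\big(\Re s\geq\tfrac12+\varepsilon,\ |s-1|\geq\tfrac14\big).
\end{equation}
The residue at $s=1$, if there is one, is $O(Z^\varepsilon)$.

Let $\mu_f$ be the Dirichlet inverse of $\lambda$, so that $\Lambda_f=\mu_f*(\lambda\log)$. Consider
\[
\mathcal Y(s_0,s_1,s_2,s_3)=\sum\frac{\mu_f(m_0)\lambda(m_1)\lambda(m_2)\lambda(m_3)\lambda_g(m_0m_1m_2m_3/n_0)}{m_0^{s_0}m_1^{s_1}m_2^{s_2}m_3^{s_3}},
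\]
summed over the quadruples whose product is $n_0$ times an integer coprime to $M$. Define $\mathcal H$ by
\[
\mathcal Y=\frac{R(s_1)R(s_2)R(s_3)}{R(s_0)}\mathcal H.
\]
We examine the Euler product of $\mathcal H$ when all $\Re s_i\geq\frac12+\varepsilon$. The primes dividing $M$ contribute a finite sum, of size at most $d_8(n_0)n_0^{-1/2}$. For $p\nmid M$ put $y_p=|\beta_p|p^{-1/2-\varepsilon}\leq2^{-1/4}$. The local factor of $\mathcal Y$ is
\[
1+\lambda(p)\lambda_g(p)\big(p^{-s_1}+p^{-s_2}+p^{-s_3}-p^{-s_0}\big)+O(y_p^2),
\]
and that of $R(s)^{\pm1}$ is $1\pm\lambda(p)\lambda_g(p)p^{-s}+O(y_p^2)$. So the local factor of $\mathcal H$ is $1+O(y_p^2)$. As $|\beta_p|\leq1+|\lambda_g(p)|$, the product of these factors is bounded by a fixed power of
\[
\zeta(1+2\varepsilon)\sum_{(n,M)=1}|\lambda_g(n)|^2n^{-1-2\varepsilon}.
\]
By \eqref{iw}, $\mathcal H$ is holomorphic in this region and is $O(Z^\varepsilon n_0^{-1/2})$. By Cauchy's formula, the same is true of $\partial\mathcal H/\partial s_3$. Put
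\[
\mathcal Z(s_0,s_1,s_2)=-\frac{\partial\mathcal Y}{\partial s_3}\bigg|_{s_3=s_0}=-R(s_1)R(s_2)\Big(\frac{R'}R(s_0)\mathcal H+\frac{\partial\mathcal H}{\partial s_3}\Big)\bigg|_{s_3=s_0}.
\]

Let $\widetilde U$ be the Mellin transform of $U$. Set $\widetilde u(z)=\LL\int_0^1u(x)X^{xz}dx$, and define $\widetilde v$ likewise. These functions are entire and decay rapidly on vertical lines. For $|\Re z|\leq2$,
\begin{equation}\label{ut}
\widetilde u(z),\ \widetilde v(z)\ll\LL\max\big\{X^{\eta\Re z},X^{(1-\eta)\Re z}\big\}(1+|z|)^{-A}.
\end{equation}
By hypothesis, $\widetilde u(0)=\widetilde v(0)=0$. Mellin inversion gives
\[
\Sigma=\frac1{(2\pi i)^3}\int_{(2)}\int_{(2)}\int_{(2)}X^{2s_0-1}\widetilde U(s_0-\tfrac12)\,\widetilde u(s_1-s_0)\,\widetilde v(s_2-s_0)\,\mathcal Z(s_0,s_1,s_2)\,ds_1ds_2ds_0.
\]
We move $s_1$, $s_2$ and then $s_0$ to the line with real part $\frac12+\varepsilon$. By \eqref{lind} and \eqref{ut}, the new triple integral is $O(Z^\varepsilon n_0^{-1/2})$. This settles the case $g\not\sim f$.

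If $g\sim f$, we also cross a simple pole at $1$ in each variable. Consider first the terms in which $s_0$ lies on the new line. Each residue taken in $s_1$ or $s_2$ costs at most a factor $X^{(1-\eta)/2}$ by \eqref{ut}, so these terms are $O(Z^\varepsilon n_0^{-1/2}X^{1-\eta})$. Among the terms with $s_0=1$, those with $s_1=1$ or $s_2=1$ vanish, because $\widetilde u(0)=\widetilde v(0)=0$. In the one that remains, $X^{2s_0-1}=X$, while $\widetilde u$ and $\widetilde v$ each save $X^{\eta/2-\varepsilon}$. It therefore obeys the same bound.
\end{proof}

\subsection{Sum over the spectrum}

In \eqref{Nd} write $n=n_0n_1$, with $n_0|M^\infty$ and $(n_1,M)=1$. There are $O(X^\varepsilon)$ possible values of $n_0\ll X^2$. We have $S(0,n;d)=S(0,n_0;d)$, and this is at most $(d,n_0)$ in absolute value. By \eqref{hecke}, \eqref{Ug} and Lemma \ref{one},
\[
\mathcal N_d\ll X^\varepsilon\max_{n_0}\frac{(d,n_0)}{\sqrt{n_0}}\bigg(\int\frac{|a_g^*(1)a_g(n_0)|}{(1+|\nu_g|^2/T)^{2}}\,dg+X^{1-\eta}\sum_{g\sim f}|a_g^*(1)a_g(n_0)|\bigg).
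\]
We split the integral into the range $|\nu_g|\leq\sqrt T$ and dyadic ranges beyond it. The Cauchy--Schwarz inequality and \eqref{sls} then show that it is
\[
\ll X^\varepsilon\sqrt T\Big(\sqrt T+\frac{\sqrt{n_0}}d\Big).
\]
By Lemma \ref{old} and \eqref{sls}, the sum over $g\sim f$ is
\[
\ll\frac{X^\varepsilon}d\Big(1+\frac{\sqrt{n_0}}d\Big).
\]
Since $(d,n_0)\leq\min\{d,\sqrt{dn_0}\}$, we conclude that
\[
\mathcal N_d\ll X^\varepsilon\big(Td^{1/2}+X^{1-\eta}d^{-1/2}\big).
\]
Substituting this into \eqref{BN} and recalling that $X=QT$, we obtain $\mathcal B(u,v)\ll X^\varepsilon(Q^{-1/2}+X^{-\eta})$, which is Lemma \ref{k3}.

\end{document}
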